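\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}
\newtheorem{examps}[theorem]{Examples}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\dnc}{DNC}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathfrak{A}}

\begin{document}
\title{On the range of the iterated deformation to the normal cone}
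\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohsen showed that the Carnot groupoid of a filtered manifold is an iterated deformation to the normal cone. In his construction each centre maps submersively to the preceding one. We determine all the Lie groupoids obtained in this way: they are the deformations for which the singular values of the blow-down map behave like fixed powers of the parameter. They include all weighted deformation groupoids, and deformations of the pair groupoid with any simply connected nilpotent symbol group.

Outside this range, we prove that every degeneration of the tangent bundle whose anchor vanishes at $t=0$ still has a unique source-connected deformation groupoid, and that it is Hausdorff.
\end{abstract}

\section*{Introduction}
Let $H^1\subseteq\dots\subseteq H^k=TM$ be a filtration compatible with the Lie bracket. Choi and Ponge \cite{CP} and van Erp and Yuncken \cite{EY1} attached to it a deformation of $M\times M$ to a bundle of graded nilpotent groups, the Carnot groupoid. Following Debord and Skandalis \cite{DS1}, one can read the inhomogeneous pseudo-differential calculus from this groupoid \cite{EY2}. The main theorem of Mohsen's article \cite{Moh} states that it can be built by repeated deformations to the normal cone along subgroupoids.

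The Carnot groupoid has since been generalised in two directions. After the work of Haj Saeedi Sadegh and Higson \cite{HH}, Loizides and Meinrenken \cite{LM} defined the deformation space of a weighting, and Hudson \cite{Hud} characterised the weightings of a Lie groupoid for which this space is a groupoid; see also \cite{Loi}. For singular filtrations, Mohsen \cite{Moh2} and Le Breton \cite{LB} constructed locally compact groupoids, which in general are not Lie groupoids. All these constructions start from a filtration and are homogeneous under rescaling of the parameter.

In this article we stay among Lie groupoids, but assume neither a filtration nor homogeneity. We ask which deformations are produced by Mohsen's procedure, and what can be said of the others.

\smallskip

Let $\KK$ be a family of Lie groupoids parametrised by $t\in\R$, for instance $G\times\R$. Given an immersed subgroupoid $V$ of the fibre $\KK_0$, one step of the procedure replaces $\KK$ by a hypersurface $D(\KK,V)$ of $\dnc(\KK,V)$. We call the result of finitely many steps, with centres $V_0,V_1,\dots$, a \emph{tower} over $\KK$. The tower is \emph{regular} if the natural maps $V_{j+1}\to V_j$ are submersions, as they are in \cite{Moh}. Centres need not be Hausdorff or injectively immersed.

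\begin{mainthm}\label{A}
Let $\Phi:\HH\to\KK$ be a morphism of families of Lie groupoids which is an isomorphism over $\R^*$. The following are equivalent.
\begin{enumerate}
\item $\Phi$ identifies $\HH$ with a regular tower over $\KK$.
\item There are integers $0\le a_1\le\dots\le a_n$ such that, near each point of $\HH_0$, the singular values of the fibrewise differential of $\Phi$ are comparable to $|t|^{a_1},\dots,|t|^{a_n}$.
\end{enumerate}
In this case every tower giving $\HH$ has at least $a_n$ steps, and there is a regular one with $a_n+1$ steps. If moreover $\HH$ is Hausdorff, $a_n\geq1$ and $\Phi$ is a diffeomorphism on units, there is a regular one with exactly $a_n$ steps.
\end{mainthm}

For the Carnot groupoid, condition 2 is visible on the Lie algebroid, and we recover the theorem of \cite{Moh}. The condition also holds for all of Hudson's groupoids, including those whose unit space is deformed (Corollary \ref{weighted}). It holds for non-homogeneous deformations as well: every simply connected nilpotent group, gradable or not, is the symbol group of a regular tower over a pair groupoid (Example \ref{nilp}).

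The idea of blowing up the image of the special fibre repeatedly is due to Waterhouse and Weisfeiler \cite{WW}, who used N\'eron blow-ups of affine group schemes over a discrete valuation ring. Blow-ups of Lie groupoids appear in \cite{GL,GLP,DS2}. For groupoids one meets the difficulty that the image of a morphism need not be a subgroupoid. It is dealt with in Proposition \ref{image}.

\smallskip

Some deformations are not towers of any kind (Examples \ref{outside}). Their Lie algebroids are integrable by a theorem of Debord \cite{Deb}, but that theorem does not say whether the groupoid is Hausdorff, or whether its symbol groups are simply connected. Our second result shows that these two properties of the Carnot groupoid need no condition on the singular values. They may vanish at rates depending on the point, or to infinite order.

\begin{mainthm}\label{B}
Let $M$ be a connected Hausdorff manifold. Let $E$ be a Lie algebroid over $M\times\R$ whose anchor takes values in $TM$ and is an isomorphism onto $TM$ for $t\neq0$. Suppose that the anchor vanishes at $t=0$, or more generally that
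\begin{enumerate}
\item[(a)] the orbits of $E|_{t=0}$ are simply connected;
\item[(b)] if the anchor of a section of $E|_{t=0}$ vanishes at $x$, its linear part has no non-zero purely imaginary eigenvalue on the normal space to the orbit of $x$.
\end{enumerate}
Then exactly one source-connected deformation $M\times M\times\R^*\sqcup Q\times\{0\}$ of the pair groupoid has Lie algebroid $E$. It is Hausdorff, and $Q$ is the source-simply connected groupoid of $E|_{t=0}$. Neither (a) nor (b) can be omitted, even if $E$ is real analytic.
\end{mainthm}

The plan is the following.

Section \ref{prelim} fixes the definitions and computes the effect of one step on the singular values.

Section \ref{range} contains the proof of Theorem \ref{A} and its applications.

Section \ref{general} gives a Hausdorffness criterion valid for any number of parameters, and deduces Theorem \ref{B}. It ends with the counterexamples.

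\section{Preliminaries}\label{prelim}
Manifolds are second countable. In Sections \ref{prelim} and \ref{range} they need not be Hausdorff, and the unit space of a centre may have components of different dimensions. The Lie algebroid of $G\rightrightarrows G^0$ is $\A G=\ker ds|_{G^0}$. Brackets are defined by right-invariant vector fields, also for Lie groups.

\subsection{Deformation to the normal cone in families}
A \emph{family} is a manifold $X$ with a submersion $t:X\to\R$ whose zero fibre $X_0$ is non-empty. A \emph{modification} is a map of families $f:X\to Y$ which is a diffeomorphism over $\R^*$. We write $d^vf$ for the restriction of $df$ to $\ker dt$. A family of Lie groupoids is a Lie groupoid whose unit space is a family, with $t\circ s=t\circ r$.

Let $\iota:V\to Y_0$ be an immersion. We denote by $D(Y,V)$ the hypersurface $\{\dnc(t)=1\}$ of $\dnc(Y,V)$. As a set,
$$D(Y,V)=(Y\setminus Y_0)\sqcup\{(v,\xi):v\in V,\ \xi\in T_{\iota(v)}Y/d\iota(T_vV),\ dt(\xi)=1\}.$$
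If $(x,y,t)$ are coordinates on $Y$ in which an open piece of $V$ is $\{y=0,t=0\}$, then $(x,y/t,t)$ are coordinates on $D(Y,V)$. There is a modification $\beta:D(Y,V)\to Y$, and an affine bundle $p:D(Y,V)_0\to V$.

Let $f:X\to Y$ be a map of families, and let $\pi:X_0\to V$ be smooth with $\iota\pi=f|_{X_0}$. Then $y\circ f$ is locally divisible by $t$. Hence there is a unique smooth map
$$f':X\to D(Y,V)\qquad\text{with}\qquad\beta f'=f,\quad pf'|_{X_0}=\pi.$$
We call it the \emph{lift} of $f$.

If $\KK$ is a family of Lie groupoids and $\iota:V\to\KK_0$ is an immersive morphism, then $D(\KK,V)\rightrightarrows D(\KK^0,V^0)$ is a family of Lie groupoids, and $\beta$ and $p$ are morphisms. This is the functoriality of $\dnc$ \cite{DS2}, \cite[Section 1.1]{Moh}. It rests on the compatibility of $\dnc$ with submersions and transverse fibre products, which is a local property. By uniqueness, the lift is a morphism when $f$ and $\pi$ are.

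\begin{dfn}
A \emph{tower} with $l$ steps over $\KK$ is a sequence
$$\KK^{(0)}=\KK,\qquad\KK^{(j+1)}=D(\KK^{(j)},V_j)\quad(0\le j<l),$$
where each $V_j\to\KK^{(j)}_0$ is an immersive morphism of Lie groupoids. It is \emph{regular} if the composites $V_{j+1}\to\KK^{(j+1)}_0\to V_j$ are submersions. We use the same words for the last term $\KK^{(l)}$ with its map to $\KK$.
\end{dfn}

\subsection{Constant type}
\begin{dfn}
A morphism $Q$ between vector bundles of rank $n$ over a family $X$ has \emph{constant type} $(a_1\le\dots\le a_n)$ if near each point of $X_0$ there are frames in which $Q=\diag(t^{a_1},\dots,t^{a_n})$. A modification $f$ has constant type if $d^vf$ has.
\end{dfn}

\begin{prop}\label{sing}
$Q$ has constant type $(a_i)$ if and only if its singular values, in decreasing order, are comparable to the $|t|^{a_i}$ near each point of $X_0$. Moreover $1_m\oplus Q$ has constant type if and only if $Q$ has, and the two types differ by $m$ initial zeros.
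\end{prop}
\begin{proof}
A change of frames multiplies the singular values by factors which are locally bounded above and below. So constant type implies the estimate.

Conversely, the estimate shows that $Q$ is divisible by $t^{a_1}$, and that some entry of $t^{-a_1}Q$ is non-zero at the given point. Row and column operations bring $Q$ to the form $Ct^{a_1}\oplus Q'$, with $Q'$ divisible by $t^{a_1}$ and $C$ as large a constant as we wish. Then the singular values of $Q'$ are comparable to $|t|^{a_2},\dots,|t|^{a_n}$, and we conclude by induction. The last assertion follows from the first on replacing $1_m$ by $C1_m$.
\end{proof}

\begin{prop}\label{step}
Let $f:X\to Y$ be a modification with $f|_{X_0}=\iota\pi$, where $\pi:X_0\to V$ is a submersion and $\iota$ is an immersion. Then $f$ has constant type if and only if its lift $f'$ has. If the type of $f$ is $(a_i)$, that of $f'$ is $(\max(a_i-1,0))$.
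\end{prop}
\begin{proof}
Take coordinates $(x,y,t)$ on $Y$ as above. As $\pi$ is a submersion, $x\circ f$ and $t$ are part of a coordinate system $(x,z,t)$ on $X$. In it $f=(x,tg,t)$ and $f'=(x,g,t)$ for a smooth map $g$. After a row operation,
$$d^vf=1_m\oplus t\,\partial_zg,\qquad d^vf'=1_m\oplus\partial_zg,\qquad m=\dim V.$$
Now apply Proposition \ref{sing}.
\end{proof}

\section{The case of constant type}\label{range}
\subsection{The image of a morphism of constant rank}
We use two constructions for a smooth map $f:X\to Z$.

If $f$ has locally constant rank, the leaf space of the foliation $\ker df$ is a manifold. Indeed $f$ is injective on small transversals, so these inject into the leaf space, and the changes of charts are locally holonomy transformations. The map $f$ is the composite of a surjective submersion onto the leaf space and an immersion.

The germs of $n$-dimensional submanifolds of $Z$ form a locally Euclidean space $\mathcal S_n(Z)$, in which each submanifold is a chart. It is immersed in $Z$. If $f$ has constant rank $n$, the rank theorem gives a submersion $\hat f:X\to\mathcal S_n(Z)$, which sends $x$ to the germ of the image of a small neighbourhood of $x$. A submanifold contained in another of the same dimension is open in it. Therefore
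\begin{equation}\label{germ}
f=f_1\circ g\ \Longrightarrow\ \hat f=\hat f_1\circ g
\end{equation}
whenever $g$ is smooth and both $f$ and $f_1$ have constant rank $n$.

\begin{prop}\label{image}
Let $\Psi:H\to K$ be a morphism of Lie groupoids of constant rank $n$. Then $\Psi=\iota\pi$, where $\pi:H\to V$ is a submersive morphism to a Lie groupoid $V$ and $\iota:V\to K$ is an immersive morphism. One can arrange that $V^0$ is the leaf space of $\ker d\Psi^0$ and that $\pi(H)$ generates $V$.
\end{prop}
\begin{proof}
At a unit, $d\Psi=d\Psi^0\oplus\A\Psi$. The two ranks are lower semicontinuous with constant sum, so they are locally constant. Let $\kappa:H\to W$ and $H^0\to V^0$ be the leaf spaces of $\Psi$ and $\Psi^0$, and let $j:W\to K$ be the induced immersion. The source and range descend to submersions $s,r:W\to V^0$. The unit map and the inversion descend too. The product need not descend, so we shall add the missing products.

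\smallskip
\emph{Step 1.} For $y\in V^0$ put $B_y=dj(\ker d_{1_y}s)\subseteq\A K$. Its dimension is $b(y)=n-\dim_yV^0$. If $x\in H^0$ lies over $y$, then $\A\Psi(\A_xH)$ is contained in $B_y$ and has the same dimension, so the two are equal. For $w=\kappa(h)$, right translation gives
$$dj(\ker d_ws)\supseteq d\Psi(\ker d_hs)=B_{r(w)}\cdot j(w).$$
The left side has dimension $b(s(w))$, so $b(s(w))\geq b(r(w))$. The same applies to $w^{-1}$. Hence $b(s(w))=b(r(w))$ and
\begin{equation}\label{B-eq}
dj(\ker d_ws)=B_{r(w)}\cdot j(w).
\end{equation}

\emph{Step 2.} Let $W^{(l)}$ be the manifold of words $(w_1,\dots,w_l)$ with $s(w_i)=r(w_{i+1})$. Put $Z=V^0\times K\times V^0$ and
$$m_l:W^{(l)}\to Z,\qquad m_l(w_1,\dots,w_l)=\big(r(w_1),\,j(w_1)\cdots j(w_l),\,s(w_l)\big).$$
We claim that $m_l$ has constant rank $n$. The number $b$ is constant along a word, and $W^{(l)}$ has dimension $n+(l-1)b$ there.

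The last component of $m_l$ has rank $n-b$. It kills the $b$-dimensional space of vectors $(\dot w_1,0,\dots,0)$ with $ds(\dot w_1)=0$, on which $dm_l$ is injective. So the rank is at least $n$.

Now let $i<l$ and $\xi\in B_{s(w_i)}$. Choose a curve $c$ in a source fibre of $K$ starting at a unit with velocity $\xi$. By \eqref{B-eq}, applied to $w_{i+1}$ and $w_i^{-1}$, there are unique vectors $\dot w_{i+1}\in\ker ds$ and $\dot w_i\in\ker dr$ which $dj$ sends to the velocities of $c\,j(w_{i+1})$ and $j(w_i)c^{-1}$. We have $ds(\dot w_i)=dr(\dot w_{i+1})$, because the immersion $V^0\to K^0$ sends both to the anchor of $\xi$. Thus $(0,\dots,\dot w_i,\dot w_{i+1},\dots,0)$ is tangent to $W^{(l)}$, and it lies in $\ker dm_l$. As $i$ and $\xi$ vary, these vectors span a space of dimension $(l-1)b$. The claim follows.

\smallskip
\emph{Step 3.} Let $V=\bigcup_{l\geq1}\hat m_l(W^{(l)})$. This is a second countable open subset of $\mathcal S_n(Z)$. The projections of $Z$ give submersions $r,s:V\to V^0$ and a map $\iota:V\to K$. The latter is an immersion because $V\to Z$ and $V^0\to K^0$ are. Consider
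$$\mu:V\times_{s,r}V\to Z,\qquad\mu(S,S')=(r(S),\iota(S)\iota(S'),s(S')).$$
The submersions $\hat m_l\times\hat m_{l'}:W^{(l+l')}\to V\times_{s,r}V$ cover its domain, and their composites with $\mu$ are the $m_{l+l'}$. So $\mu$ has constant rank $n$, and we put $SS'=\hat\mu(S,S')$. By \eqref{germ} this smooth product is induced by concatenation of words. In particular it takes values in $V$ and is associative.

Let $\pi=\hat m_1\kappa$, a submersion. On $H^{(2)}$ the map $m_1\kappa(hh')=m_2(\kappa h,\kappa h')$ has constant rank $n$, so \eqref{germ} gives $\pi(hh')=\pi(h)\pi(h')$. Every element of $V$ is a product of elements of $\pi(H)$. It follows that the $\hat m_1(1_y)$ are units and that every element is invertible. Inversion is smooth, since it is induced by $(w_1,\dots,w_l)\mapsto(w_l^{-1},\dots,w_1^{-1})$.
\end{proof}

\subsection{Construction of the tower}
\begin{proof}[Proof of Theorem \ref{A}]
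By Proposition \ref{sing}, condition 2 says that $\Phi$ has constant type.

Suppose that $\HH=\KK^{(l)}$ is a regular tower, and let $\Phi_j:\HH\to\KK^{(j)}$ be the projections. On $\HH_0$, the map $\Phi_j$ is the submersion $\HH_0\to V_{l-1}\to\dots\to V_j$ followed by an immersion, and $\Phi_{j+1}$ is the corresponding lift. The identity $\Phi_l$ has constant type. By Proposition \ref{step} and descending induction, so has $\Phi$.

Conversely, let $\Phi_0=\Phi$ have constant type $(a_i)$, and put $k=a_n$. Suppose that $j<k$ and that we have a morphism $\Phi_j:\HH\to\KK^{(j)}$ of constant type $(\max(a_i-j,0))$. Its restriction to $\HH_0$ has constant rank $\#\{i:a_i\le j\}$. Proposition \ref{image} factors this restriction through a submersion $\pi_j:\HH_0\to V_j$. We take $V_j$ as the next centre and the lift as $\Phi_{j+1}$. It has the required type by Proposition \ref{step}.

The map $\Phi_k$ is a local diffeomorphism. We may therefore take $V_k=\HH_0$ and $\pi_k=\mathrm{id}$ in a last step. Then $\Phi_{k+1}$ is a bijective local diffeomorphism, hence an isomorphism.

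The morphism $q:V_{j+1}\to V_j$ satisfies $q\pi_{j+1}=\pi_j$. So it is a submersion along the image of $\pi_{j+1}$, which contains the units. It is then a submersion between the unit spaces and, by translation, between the source fibres. Hence it is a submersion, and the tower is regular.

For one step, $t(d^v\beta)^{-1}$ is smooth. For any tower with $l$ steps, $t^l(d^v\Phi)^{-1}$ is therefore smooth, which forces $l\geq k$.

Finally, under the additional hypotheses we show that $\Phi_k$ is already bijective. If two points had the same image, two disjoint neighbourhoods of them would have overlapping open images. This contradicts injectivity over $\R^*$. For surjectivity, note that by induction all the $\Phi_j$ and $\pi_j$ are bijective on units. So $\pi_{k-1}(\HH_0)$ is a subgroupoid, and hence equals $V_{k-1}$. Thus $\Phi_k(\HH_0)$ is an open subgroupoid of $\KK^{(k)}_0$ which contains the units and is mapped onto $V_{k-1}$ by $p$. The fibres of $p$ over units are affine spaces, hence connected groups, so $\Phi_k(\HH_0)$ contains them. It is therefore all of $\KK^{(k)}_0$.
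\end{proof}

\subsection{Carnot groupoids and weightings}
A \emph{deformation} of a Lie groupoid $G\rightrightarrows M$ is a Lie groupoid $\GG\rightrightarrows M\times\R$ with a morphism $\Phi:\GG\to G\times\R$ which is the identity on units and an isomorphism over $\R^*$. The map $\phi=\A\Phi$ identifies sections of $\A\GG$ with certain $t$-dependent sections of $\A G$.

\begin{cor}\label{fixed}
A deformation of $G$ is a regular tower over $G\times\R$ if and only if there are integers $a_i\geq0$ such that, near each point of $M\times\{0\}$, its Lie algebroid has a frame
$$t^{a_1}e_1(x,t),\ \dots,\ t^{a_d}e_d(x,t),$$
where $(e_i)$ is a frame of $\A G\times\R$.
\end{cor}
\begin{proof}
The map $\Phi$ preserves the source and commutes with right translations. In suitable frames, $d^v\Phi$ is therefore $1_{\dim M}\oplus r^*\phi$. Apply Proposition \ref{sing} and Theorem \ref{A}.
\end{proof}

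For the Carnot groupoid of \cite{CP,EY1} one takes a frame $e_i(x)$ adapted to the filtration and independent of $t$. This is the case treated in \cite{Moh}. Frames which depend on $t$ give more.

\begin{examp}\label{nilp}
Let $L$ be any simply connected nilpotent group, with Lie algebra $\mathfrak n$. Write $\mathfrak n=\bigoplus_{i\geq1}\mathfrak n_i$, where $\bigoplus_{i\geq j}\mathfrak n_i$ is the $j$-th term of the lower central series. Let $\delta_t$ be multiplication by $t^i$ on $\mathfrak n_i$. The bracket $[u,v]_t=\delta_t[\delta_t^{-1}u,\delta_t^{-1}v]$ is polynomial in $t$, because $[\mathfrak n_i,\mathfrak n_j]\subseteq\bigoplus_{l\geq i+j}\mathfrak n_l$. So is its Baker--Campbell--Hausdorff product $*_t$. The formula
$$g\cdot(x,t)=\big(\delta_t(\log g)*_tx,\,t\big)$$
defines an action of $L$ on $\mathfrak n\times\R$. It is simply transitive on each slice $t\neq0$ and trivial on the slice $t=0$. The action groupoid is thus a Hausdorff deformation of the pair groupoid of $\mathfrak n$, with symbol group $L$. Its anchor is $\delta_t$ followed by the differential of a right translation for $*_t$. By Corollary \ref{fixed} it is a regular tower.

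There are nilpotent Lie algebras with no positive grading \cite{DL}. For these, the tower does not come from a filtration of the tangent bundle.
\end{examp}

We turn to weightings \cite{LM}, on Hausdorff manifolds. A weighting of $X$ along a closed submanifold $N$ is described by local coordinates $x_i$ with fixed integer weights $w_i\geq0$, where $N=\{x_i=0\text{ for }w_i>0\}$. Its order is $\max w_i$. The weighted deformation space $\delta_WX$ is a modification of $X\times\R$ whose zero fibre $\nu_WX$ lies over $N$. Over a weighted chart it has coordinates $t$ and $t^{-w_i}x_i$, and on $\nu_WX$ those with $w_i>0$ take arbitrary real values.

For a multiplicative weighting of $G\rightrightarrows M$, the space $\delta_WG$ is a Lie groupoid over $\delta_WM$. Moreover the source of $G$ is a weighted submersion, that is, a coordinate projection in suitable weighted charts \cite[Chapters 2 and 4]{Hud}.

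\begin{cor}\label{weighted}
For a multiplicative weighting of order $k\geq1$ along any subgroupoid, $\delta_WG$ is a regular tower over $G\times\R$ with $k$ steps, whose centres are closed embedded subgroupoids.
\end{cor}
\begin{proof}
The map $\delta_WG\to G\times\R$ has constant type $(w_i)$, so Theorem \ref{A} applies. To obtain the precise statement we make its centres explicit.

Suppose that over each weighted chart $\KK^{(j)}$ has coordinates $t$ and $t^{-\min(w_i,j)}x_i$, and likewise for its unit space. The image $V_j$ of $\nu_WG$ in $\KK^{(j)}_0$ is the closed submanifold on which the coordinates with $w_i>j$ vanish. The map $\nu_WG\to V_j$ forgets these coordinates. The image $V_j^0$ of $\nu_WM$ is described in the same way.

Using charts in which $s$ is a projection, we see that $s:V_j\to V_j^0$ is a submersion and that $\nu_WG\to V_j\times_{V_j^0}\nu_WM$ is onto. Composable pairs in $V_j$ thus lift to composable pairs in $\nu_WG$, and $V_j$ is a Lie subgroupoid. Then $D(\KK^{(j)},V_j)$ has the stated coordinates for $j+1$. The maps $V_{j+1}\to V_j$ are coordinate projections, and $\KK^{(k)}=\delta_WG$.
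\end{proof}

\begin{rem}
Let $\GG$ be a deformation of $G$ such that $\det\phi(x,\cdot)$ vanishes to finite order at $0$ for each $x$. This holds if $\GG$ is real analytic. Then every non-empty open subset of $M$ contains one over which $\GG$ is a regular tower. Indeed, divide $\phi$ by the largest possible power of $t$, shrink the open set until an entry is invertible, split off this entry, and repeat.
\end{rem}

\section{Deformations of arbitrary type}\label{general}
From now on, unit spaces and source fibres are Hausdorff. To separate arrows we study limits of isotropy groups, zooming in at the rate of each singular value of the anchor in turn. The rescaling is in the spirit of Thurston's stability theorem \cite{Thu}, and \eqref{disp} below is the usual period bounding estimate, cf.\ \cite{Yor}.

\subsection{Limits of isotropy groups}
Let $H\rightrightarrows P$ be a Lie groupoid with anchor $\rho$. Identify a neighbourhood of a point of $P$ with a ball around $0\in\R^m$, and trivialise $\A H$ there, with fibre $\R^d$. For $v\in\R^d$ put $X_v(y)=\rho_yv$ and $A(v)=DX_v(0)$. If $c_y(v,w)$ is the bracket of constant sections, then
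\begin{equation}\label{anchor}
\rho_yc_y(v,w)=DX_w(y)\rho_yv-DX_v(y)\rho_yw.
\end{equation}
Let $\mathfrak k=\ker\rho_0$ be the isotropy Lie algebra. For $v\in\mathfrak k$, the map $A(v)$ preserves $\im\rho_0$ by \eqref{anchor}. Differentiating \eqref{anchor} gives, for $v,w\in\mathfrak k$,
\begin{equation}\label{rep}
A([v,w])\equiv A(w)A(v)-A(v)A(w)\pmod{\im\rho_0}.
\end{equation}

Let $\exp_y(v)\in H$ be the time one flow, starting at the unit $y$, of the right-invariant field defined by $v$. The map $(y,v)\mapsto\exp_y(v)$ is a chart of $H$ near the unit $0$. The field $X_w$ has Lipschitz constant $O(|w|)$ near $0$. So Gronwall's lemma gives, for small $y$ and $w$,
\begin{equation}\label{disp}
|r(\exp_yw)-y-\rho_yw|\le C\,|w|\,|\rho_yw|.
\end{equation}

A \emph{scale} is a pair of sequences $x_n\to0$ and $\tau_n\to0^+$ such that the graphs of $\tau_n^{-1}\rho_{x_n}$ converge, in the Grassmannian, to a subspace $\Lambda\subseteq\R^d\oplus\R^m$. Thus $(v,u)\in\Lambda$ if and only if there are $v_n\to v$ with $\tau_n^{-1}\rho_{x_n}v_n\to u$. Put
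$$\mathfrak f=\{v:(v,u)\in\Lambda\text{ for some }u\},\qquad\mathfrak f'=\{v:(v,0)\in\Lambda\},\qquad I=\{u:(0,u)\in\Lambda\}.$$
Clearly $\mathfrak f\subseteq\mathfrak k$. Taking $v_n=\tau_nw$ shows that $\im\rho_0\subseteq I$.

\begin{prop}\label{zoom}
The space $\mathfrak f$ is a Lie subalgebra of $\mathfrak k$. Its simply connected group $F$ acts affinely on $\R^m/I$, with generators
$$\xi_v(b)=u+A(v)b,\qquad(v,u)\in\Lambda.$$
The stabiliser of $0$ has Lie algebra $\mathfrak f'$. If the image of $\gamma\in F$ in $H$ is a limit of elements $h_n\in H_{x_n}^{x_n}$, then $\gamma\cdot0=0$.
\end{prop}
\begin{proof}
Let $(v,u),(v',u')\in\Lambda$. Evaluate \eqref{anchor} at $x_n$ on approximating sequences and divide by $\tau_n$. In the limit,
$$\big([v,v'],\,A(v')u-A(v)u'\big)\in\Lambda.$$
So $\mathfrak f$ is a subalgebra. The case $v'=0$ gives $A(v)I\subseteq I$, so $\xi_v$ is well defined on $\R^m/I$. Together with \eqref{rep}, the formula gives $[\xi_v,\xi_{v'}]=\xi_{[v,v']}$. This yields the action. We have $\xi_v(0)=0$ exactly when $u\in I$, that is, when $v\in\mathfrak f'$.

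Write $\gamma=\exp v_l\cdots\exp v_1$ with $(v_i,u_i)\in\Lambda$, and choose approximating sequences $v_{i,n}$. Let $g_n\in H$ be obtained from the unit $x_n$ by following in turn the right-invariant fields of $v_{1,n},\dots,v_{l,n}$ for time one. Since $X_{v_i}(0)=0$, it is defined for large $n$ and converges to the image of $\gamma$.

The rescaled fields $b\mapsto\tau_n^{-1}X_{v_{i,n}}(x_n+\tau_nb)$ converge in $C^1_{\mathrm{loc}}$ to $u_i+A(v_i)b$. Hence $r(g_n)=x_n+\tau_nb_n$, where $b_n$ converges to a representative $b$ of $\gamma\cdot0$.

The arrows $g_nh_n^{-1}$ have source $x_n$ and converge to the unit $0$. So $g_nh_n^{-1}=\exp_{x_n}(w_n)$ with $w_n\to0$. Their range is $r(g_n)$, and \eqref{disp} gives $\tau_n^{-1}\rho_{x_n}w_n\to b$. Thus $b\in I$.
\end{proof}

The next fact is classical for modules of exponential type \cite{Ber}. We include a proof.

\begin{prop}\label{stab}
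Let a connected Lie group $F$ act affinely on a finite-dimensional real affine space. Suppose that no element of its Lie algebra $\mathfrak f$ has a linear part with a non-zero purely imaginary eigenvalue. Then all stabilisers are connected.
\end{prop}
\begin{proof}
A non-zero semisimple Lie algebra of real matrices contains a non-zero element which is skew-symmetric for some inner product. So the linear parts form a solvable algebra. By Lie's theorem, an affine space of positive dimension then has an equivariant quotient $T=\R$ or $\mathbb C$, on which the linear action is irreducible over $\R$ and given by a character $\chi$. By hypothesis $\chi(\mathfrak f)$ is $0$ or $\R\lambda$ with $\operatorname{Re}\lambda\neq0$.

The translations of $T$ induced by $\mathfrak f$ form an invariant subspace. If it is non-zero, $F$ is transitive on $T$. If it is zero, $F$ acts trivially or through a group $z\mapsto z_0+e^{\theta\lambda}(z-z_0)$, $\theta\in\R$. In every case $F/F_z$ is simply connected for all $z\in T$, so $F_z$ is connected. We conclude by induction on the dimension, applied to the action of $F_z$ on the fibre over $z$.
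\end{proof}

\begin{prop}\label{limit}
Suppose that for $v\in\mathfrak k$ the map $A(v)$ has no non-zero purely imaginary eigenvalue on $\R^m/\im\rho_0$. Let $K$ be the simply connected group of $\mathfrak k$, and let $x_n\to0$ with $\rho_{x_n}$ injective. If the image of $\gamma\in K$ in $H$ is a limit of elements $h_n\in H_{x_n}^{x_n}$, then $\gamma=1$.
\end{prop}
\begin{proof}
Let $0<\sigma_{1,n}\le\dots\le\sigma_{d,n}$ be the singular values of $\rho_{x_n}$, with corresponding orthonormal vectors $e_{i,n}\in\R^d$. After extraction, $e_{i,n}\to e_i$. Let $L_j$ be the span of $e_1,\dots,e_j$. Then $\mathfrak k=L_q$, where $q$ is the number of singular values tending to $0$.

Let $j\le q$ be minimal such that $\gamma$ is a product of exponentials of elements of $L_j$. Suppose that $j\geq1$. Put $\tau_n=\sigma_{j,n}$, and extract again to obtain a scale. For $i\le j$ the vectors $\tau_n^{-1}\rho_{x_n}e_{i,n}$ are bounded, so $L_j\subseteq\mathfrak f$. For $i\geq j$ and all $v$ we have $|\rho_{x_n}v|\geq\tau_n|\langle v,e_{i,n}\rangle|$, so $\mathfrak f'\subseteq L_{j-1}$.

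By the first inclusion, $\gamma$ is the image of some $\tilde\gamma\in F$. By Proposition \ref{zoom}, $\tilde\gamma$ fixes $0\in\R^m/I$. Since $\im\rho_0\subseteq I$, Proposition \ref{stab} applies and the stabiliser is connected. So $\tilde\gamma$, and hence $\gamma$, is a product of exponentials of elements of $\mathfrak f'\subseteq L_{j-1}$. This contradicts minimality. Thus $j=0$ and $\gamma=1$.
\end{proof}

\subsection{The deformation groupoid}
Let $\phi:E\to E'$ be a morphism of Lie algebroids over the identity of $P$. An element $v\in\ker\phi_x$ acts on $\operatorname{coker}\phi_x$ by $u\mapsto[\phi\tilde v,\tilde u](x)$, where $\tilde v$ and $\tilde u$ are sections extending $v$ and a representative of $u$.

\begin{theorem}\label{haus}
Let $\Phi:\GG\to\mathcal G$ be a morphism of Lie groupoids over the identity of $P$, and put $\phi=\A\Phi$. Suppose that $\mathcal G$ is Hausdorff and that $\Phi$ is an isomorphism over a dense open set $U\subseteq P$. Suppose also that for each $x\in P$
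\begin{enumerate}
\item the group $\Phi^{-1}(x)$ is connected;
\item no element of $\ker\phi_x$ has a non-zero purely imaginary eigenvalue on $\operatorname{coker}\phi_x$.
\end{enumerate}
Then $\GG$ is Hausdorff and the groups $\Phi^{-1}(x)$ are simply connected.
\end{theorem}
\begin{proof}
Let $H\rightrightarrows\mathcal G$ be the groupoid of the action of $\GG$ on $\mathcal G$ by left translation. At a unit $x\in\mathcal G$, its anchor is $\phi_x$ and its isotropy group is $\Phi^{-1}(x)$.

For $v\in\ker\phi_x$, the map $A(v)$ is the linear part at $x$ of the right-invariant field $\phi\tilde v$. This field is tangent to the source fibres. So $A(v)$ sends $T_x\mathcal G$ into $\A_x\mathcal G$, where it equals $u\mapsto-[\phi\tilde v,\tilde u](x)$. Hypothesis 2 therefore allows us to apply Proposition \ref{limit} to $H$ at $x$.

Let $K$ be the universal cover of the connected group $\Phi^{-1}(x)$. Taking units for the $h_n$, we obtain:
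\begin{quote}
if the image of $\gamma\in K$ in $\GG$ is a limit of units $x_n\in U$, then $\gamma=1$.
\end{quote}
The unit $x$ is such a limit. So $K\to\Phi^{-1}(x)$ is injective, and $\Phi^{-1}(x)$ is simply connected.

Suppose that $g,g'\in\GG$ have no disjoint neighbourhoods. As $\GG|_U$ is dense, some sequence $g_n\in\GG|_U$ converges to both. Then $\Phi(g)=\Phi(g')$, because $\mathcal G$ is Hausdorff. The units $g_n^{-1}g_n$ converge to $g^{-1}g'\in\Phi^{-1}(s(g))$. By the statement above, $g=g'$.
\end{proof}

Let $G\rightrightarrows M$ be Hausdorff and source-connected. A \emph{degeneration} of $\A G$ is a Lie algebroid $E$ over $M\times\R$ with a morphism $\phi:E\to\A G\times\R$ over the identity which is invertible for $t\neq0$.

We use the following result. It is due to Debord \cite{Deb} for $G=M\times M$, and to Androulidakis and Zambon in general; see \cite{Zam} and \cite[Introduction, Theorem (iv), and Examples 1.10(a)]{AZ}.
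\begin{quote}
There is a source-connected Lie groupoid $\Hol(E)$ with Lie algebroid $E$, and a morphism $\Hol(E)\to G\times\R$ integrating $\phi$. If $(\GG,\Phi)$ is any source-connected integration of $(E,\phi)$, the identity of $E$ integrates to a surjection $\GG\to\Hol(E)$. Its kernel consists of the arrows which lie on a local bisection sent into the units by $\Phi$.
\end{quote}

\begin{theorem}\label{exist}
Let $E$ be a degeneration of $\A G$. Suppose either that $\phi$ vanishes at $t=0$, or that $G=M\times M$ and (a) and (b) of Theorem \ref{B} hold. Then, up to isomorphism, exactly one source-connected deformation of $G$ induces $(E,\phi)$. It is Hausdorff, and its zero fibre is source-simply connected.
\end{theorem}
\begin{proof}
Over $\R^*$ the morphism $\Hol(E)\to G\times\R$ is a local diffeomorphism. It is onto there because $G$ is source-connected. Each element of its kernel there lies on a bisection sent into the units, and so is a unit, by the result above applied to $\Hol(E)$ itself. Thus $\Hol(E)$ is a deformation of $G$.

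Let $\GG$ be any source-connected deformation inducing $(E,\phi)$. We check the hypotheses of Theorem \ref{haus} at $x\in M\times\{0\}$. If $\phi$ vanishes at $t=0$, then $\Phi^{-1}(x)$ is the whole source fibre. The action on the cokernel is zero, because brackets are computed within the slice $t=0$. In the second case the source fibre is a connected principal $\Phi^{-1}(x)$-bundle over a simply connected orbit. So $\Phi^{-1}(x)$ is connected, and hypothesis 2 is (b).

Hence $\GG$ is Hausdorff, and in both cases its source fibres at $t=0$ are simply connected. A local bisection sent into the units by $\Phi$ consists of units over $\R^*$. Since $\GG$ is Hausdorff, it consists of units everywhere. So $\GG\to\Hol(E)$ is an isomorphism.
\end{proof}

\subsection{Examples}
We describe a degeneration of $TM$ by its anchor $\phi$, or by vector fields forming a frame of it.

\begin{examps}\label{outside}
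The following degenerations vanish at $t=0$, so Theorem \ref{exist} applies to them. None of the resulting groupoids is a tower over $M\times M\times\R$, regular or not.
\begin{enumerate}
\item On $M=\R$ take $t(x^2+t^2)\partial_x$. In a tower, $\det\phi$ is locally a power of $t$ times an invertible function. This fails here at $x=0$.
\item On $M=(-\infty,0)\times\R$ take $X=t^2\partial_x$ and $Y=e^{x/t^2}\partial_y$. The determinant is flat. Since $[X,Y]=Y$, the symbol group is the $ax+b$ group.
\item On $M=S^2$ take $\phi=t^2(t+\nu)$, where $\nu\neq0$ is an endomorphism of $TM$ with $\nu^2=0$. The image of $\phi$ on sections lies between the multiples of $t^4$ and the multiples of $t^2$, so it is closed under brackets. Here $\det\phi=t^6$. A tower would factor $\phi$ into bundle maps over $M\times\R$ of constant type $(0,0)$, $(0,1)$ or $(1,1)$. All the bundles involved are isomorphic to $TS^2$ at $t=0$, and this bundle has no line subbundle. So type $(0,1)$ cannot occur, and $\phi$ would be $t^3$ times an isomorphism, which it is not.
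\end{enumerate}
The last example shows that the condition on the determinant does not characterise towers which are not regular. We do not give a characterisation of these.
\end{examps}

The next two examples complete the proof of Theorem \ref{B}. In both, \emph{no} deformation of $M\times M$ with Lie algebroid $E$ is Hausdorff.

\begin{examp}[Hypothesis (a) is needed]
On $S^1\times\R$ take $X=\partial_\theta+y\partial_y$ and $Y=t\partial_y$, so that $[X,Y]=-Y$. The anchor has constant rank at $t=0$, which implies (b). The arrow $\exp_{(0,0,t)}(2\pi X)$ is a unit for $t\neq0$. For $t=0$ it is not, since it acts by $e^{2\pi}$ on the normal line to the orbit $y=0$. So the set of units is not closed.
\end{examp}

\begin{examp}[Hypothesis (b) is needed]
Let $M=\R^3$ and $a=t^2$. For $e\in\R^3$ consider the vector fields
$$R_e(x)=e\times x,\qquad C_e(x)=(a^2-|x|^2)e+2\langle e,x\rangle x,\qquad Z_e=C_e+2aR_e.$$
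The $Z_e$ are Hopf fields in a stereographic chart. Direct computation gives
$$[R_e,Z_f]=-Z_{e\times f},\qquad[C_e,Z_f]=-2aZ_{e\times f},\qquad|Z_e|=(a^2+|x|^2)|e|.$$
Index the fields by the standard basis, and put $X=R_3+C_3$. Then
$$[X,Z_1]=-(1+2a)Z_2,\qquad[X,Z_2]=(1+2a)Z_1.$$

For $t\neq0$ the $Z_i$ form an orthogonal frame, and $\langle X,Z_3\rangle=|C_3|^2+2a|R_3|^2>0$. So the polynomial $\Delta=\det(X,Z_1,Z_2)$ does not vanish for $t\neq0$. The bracket relations give $X\Delta=(\operatorname{div}X)\Delta$.

Put $Y_i=t\Delta Z_i$ for $i=1,2$, and let $\mathcal E$ be the module generated by $X,Y_1,Y_2$. It contains $[X,Y_i]$. By Cramer's rule it contains $t\Delta^2$ times any vector field tangent to $M$. Hence it contains
$$[Y_1,Y_2]=t^2\Delta^2[Z_1,Z_2]+t(Z_1\Delta)Y_2-t(Z_2\Delta)Y_1.$$
So $X,Y_1,Y_2$ is a frame of a polynomial degeneration $E$.

At $t=0$ the $Y_i$ vanish, $X$ vanishes at the origin, and $X(x_3/|x|^2)=-1$ elsewhere. The orbits are therefore a point and copies of $\R$, and (a) holds. The linear part of $X$ at the origin has eigenvalues $0,\pm i$.

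Let $\GG$ be a deformation with Lie algebroid $E$. On the circle $x_3=0$, $|x|=a$, we have $X=R_3$. So for $t\neq0$ the arrow $\exp_{(ae_1,t)}(2\pi X)$ is a unit. As $t\to0$ it converges to $g=\exp_{(0,0)}(2\pi X)$.

To see that $g$ is not a unit, take the points $(0,t_n)$ with $t_n\to0^+$, and $\tau_n=t_n^4$. At these points $X=\tau_ne_3$ and $Y_i=o(\tau_n)$. We obtain a scale with $I=0$. In the affine action of Proposition \ref{zoom}, $\exp(2\pi X)$ sends $0$ to $2\pi e_3$. If $g$ were a unit, it would be a limit of the units $(0,t_n)$, contradicting that proposition. Hence the units of $\GG$ do not form a closed set, and $\GG$ is not Hausdorff.
\end{examp}

\end{document}
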